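\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\a{\alpha}
\def\e{\varepsilon}
\def\intn{\int_{\R^N}}

\begin{document}
\title[On Ruiz's lower bound for the Coulomb energy]
{On Ruiz's lower bound for the Coulomb energy: a short proof,
Newtonian and general kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the weighted lower bound for the Coulomb energy found
by Ruiz in his study of the Schr\"odinger-Poisson-Slater problem.
We prove it by using the weight itself as a test function in
Poisson's equation. The hypothesis on the logarithmic exponent
turns out to say just that the weight has finite Dirichlet
integral. The resulting constant is explicit, and it is optimal for
a range of the parameters. The kernels $|x-y|^{-q}$, $q>0$, are
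also covered.
\end{abstract}

\section{Introduction}

Slater's local approximation \cite{slater} of the exchange term in
the Hartree-Fock equations leads, in the static case, to the
problem:
$$ -\Delta u + \left( u^2 \star \frac{1}{|x|} \right) u = |u|^{p-2}u
\quad \mbox{in } \R^3. $$
Its energy functional contains no $L^2$ term. For this reason it is
studied in \cite{ruiz, ianni} on the space $E$ of those
$u \in D^{1,2}(\R^3)$ for which the norm
$$ \|u\|_E = \left( \int_{\R^3} |\nabla u|^2\, dx + \left(
\int_{\R^3}\int_{\R^3} \frac{u^2(x)u^2(y)}{|x-y|}\, dx\, dy
\right)^{1/2} \right)^{1/2} $$
is finite. The double integral is the Coulomb energy, and one needs
to know how much decay it imposes on $u$.

The main inequality of Ruiz \cite[Theorem 1.1]{ruiz} answers this
question. We state it with the constant given by our proof. For
$q>0$ and $\a>1/2$, put
$$ K(q,\a)= \frac{q^2}{2(2\a-1)} + \frac{2\a^2}{2\a+1}. $$

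\begin{theorem} \label{main}
Let $N \geq 3$, $\a>1/2$ and $c=(N-2)/K(N-2,\a)$. Then every
measurable $u:\R^N \to \R$ satisfies:
\begin{equation} \label{bound}
\intn \intn \frac{u^2(x)u^2(y)}{|x-y|^{N-2}}\, dx\, dy \geq c
\left( \intn \frac{u^2(x)}{|x|^{\frac{N-2}{2}}
(1+|\log |x||)^{\a}}\, dx \right)^2.
\end{equation}
Consequently, $E$ embeds continuously in
$L^2(\R^3,\, |x|^{-1/2}(1+|\log|x||)^{-\a}\, dx)$.
\end{theorem}

(For $N=2$, \eqref{bound} is trivial with $c=1$.) This inequality
is the starting point for the embedding of the radial functions of
$E$ in $L^p(\R^3)$, $18/7<p\leq 6$, and for its fractional
versions; see \cite{ruiz, bgo, bgmmv}.

We know of two earlier proofs. Ruiz keeps only the interactions
with $|x|$ and $|y|$ comparable, passes to one variable, and
combines a dyadic decomposition with an inequality for sequences. A
more direct proof is due to Mercuri, Moroz and Van Schaftingen
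\cite[Section 3]{mmvs}. They write the energy as the squared $L^2$
norm of a Riesz potential of half the order, and deduce an integral
estimate for the masses of concentric balls. This gives a family of
weighted inequalities, from which \eqref{bound} follows by a
suitable choice of the weight. Both proofs estimate the kernel from
below and then add up the contributions of the different scales.

Neither step is needed. Let $w$ be the weight in \eqref{bound} and
let $-\Delta \phi = u^2$. Then
$$ \intn u^2 w = \intn \nabla \phi \cdot \nabla w \leq
\|\nabla \phi\|_{L^2}\, \|\nabla w\|_{L^2}. $$
Here $\|\nabla \phi\|_{L^2}^2$ is a multiple of the Coulomb energy,
and $\|\nabla w\|_{L^2}$ is finite exactly when $\a>1/2$. Apart
from a truncation of $u$, this is the whole proof.

The duality between the Coulomb energy and the Dirichlet integral
is classical. In the present context it appears in the $L^3$
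estimate of P.-L. Lions \cite{lions}, which comes from testing
Poisson's equation with $|u|$ (see also \cite[Section 5]{ruiz}).
Our contribution is the observation that the weight in
\eqref{bound} is an admissible test function; we have not found it
in the literature. Since the Cauchy-Schwarz inequality is the only
estimate made, little is lost: the constant $c$ is optimal whenever
$4\a(\a+1) \leq (N-2)^2$, see Remark \ref{sharp}.

Ruiz also proves a version for other kernels
\cite[Theorem 3.1]{ruiz}. We obtain it as well, with a constant
that, like his, does not depend on the dimension:

\begin{theorem} \label{general}
Let $N\geq 1$, $q>0$ and $\a>1/2$. Then every measurable
$f:\R^N \to [0,+\infty)$ satisfies:
$$ \intn \intn \frac{f(x)f(y)}{|x-y|^{q}}\, dx\, dy \geq
\frac{q}{2^q K(q,\a)} \left( \intn \frac{f(x)}{|x|^{\frac q2}
(1+|\log|x||)^{\a}}\, dx \right)^2. $$
\end{theorem}

Here we carry out the same argument on the half-line. In this form
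it is a shortening of the proof of \cite{mmvs} rather than a
different method: the masses of balls reappear, but the Riesz
potential of half the order does not.

Section 2 fixes the notation and recalls the weak form of Poisson's
equation. Theorem \ref{main} is proved in Section 3, and Theorem
\ref{general} in Section 4. No result of \cite{ruiz} or \cite{mmvs}
is used.

\section{Preliminaries}

We adopt the following notation:

\begin{itemize}
\item $\sigma$ is the area of the unit sphere of $\R^N$.

\item For $N\geq 3$, $2^*=\frac{2N}{N-2}$ and
$D^{1,2}=\{\psi \in L^{2^*}(\R^N):\ |\nabla \psi| \in L^2(\R^N)\}$.

\item $g(t)=(1+|t|)^{-\a}$ for $t \in \R$.

\item $D(f)=\displaystyle \intn \intn
\frac{f(x)f(y)}{|x-y|^{N-2}}\, dx\, dy$.
\end{itemize}

We need one textbook fact. Let $N \geq 3$, let $f$ be bounded and
measurable with compact support, and define
$$ \phi = \frac{1}{(N-2)\sigma\, |x|^{N-2}} \star f. $$
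Then $\phi \in C^1(\R^N)$ and $-\Delta \phi=f$ in the sense of
distributions (see \cite[Theorems 6.21 and 10.2]{lieb}). At
infinity $\phi=O(|x|^{2-N})$ and $\nabla \phi=O(|x|^{1-N})$, so
$\phi \in D^{1,2}$. As $C_0^{\infty}(\R^N)$ is dense in $D^{1,2}$,
the equation takes the usual weak form:
\begin{equation} \label{weak}
\intn \nabla \phi \cdot \nabla \psi\, dx = \intn f \psi\, dx
\qquad \mbox{for all } \psi \in D^{1,2}.
\end{equation}

\section{The Newtonian case}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Put $a=\frac{N-2}{2}$ and $w(x)=|x|^{-a} g(\log|x|)$. In the
variable $t=\log|x|$ we have $|\nabla w|=|x|^{-N/2}|g'(t)-ag(t)|$,
so that $\intn |\nabla w|^2 = \sigma \int_{\R} (g'-ag)^2$. Since
$gg'$ is odd and $\a>1/2$,
\begin{equation} \label{energy}
\int_{\R} (g'-ag)^2\, dt = \int_{\R} \left( a^2g^2+(g')^2 \right) dt
= \frac{2a^2}{2\a-1}+\frac{2\a^2}{2\a+1} = K(2a,\a)=:K.
\end{equation}
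Also $\intn w^{2^*} = \sigma \int_{\R} g^{2^*}<+\infty$. The origin
does not contribute to the distributional gradient of $w$, because
$|x|^{N-1}w(x)\to 0$ as $x \to 0$. Thus $w \in D^{1,2}$.

Let $f=\min\{u^2,n\}\chi_{B(0,n)}$, and let $\phi$ be its
potential. We use \eqref{weak} first with $\psi=w$ and then with
$\psi=\phi$:
$$ \left( \intn f w \right)^2 = \left( \intn \nabla \phi \cdot
\nabla w \right)^2 \leq \sigma K \intn |\nabla \phi|^2 = \sigma K
\intn f \phi = \frac{K}{N-2}\, D(f). $$
As $n \to +\infty$, monotone convergence gives \eqref{bound}. For
$N=3$ this yields
$\int_{\R^3} u^2 w \leq \sqrt{K}\, \|u\|_E^2$, which is the
embedding.
\end{proof}

The proof is complete. The two remarks below only concern the
quality of the constant.

\begin{remark} \label{threshold}
Take $u^2=|x|^{-\frac{N+2}{2}} h(\log|x|)$ with $h \geq 0$. By
Newton's theorem \cite[Theorem 9.7]{lieb}, the mean of
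$|x-y|^{2-N}$ over the sphere $|y|=r$ is $\max\{|x|,r\}^{2-N}$.
Hence, if \eqref{bound} holds with some constant $c'$, then
\begin{equation} \label{radial}
c' \left( \int_{\R} h g \right)^2 \leq \int_{\R}\int_{\R}
e^{-a|s-t|} h(s)h(t)\, ds\, dt.
\end{equation}
The right-hand side is at most $\frac 2a \int_{\R} h^2$. The choice
$h=g\chi_{[-T,T]}$ therefore gives
$c' \int_{-T}^T g^2 \leq 2/a$ for all $T>0$.

It follows that no $c'>0$ works when $\a \leq 1/2$, as was first
shown in \cite{mmvs}. For $\a>1/2$ we get
$c' \leq 2(2\a-1)/(N-2)$, so the constant must depend on $N$. The
ratio of this upper bound to our $c$ tends to $1$ as
$\a \downarrow 1/2$, and also as $N \to +\infty$.
\end{remark}

\begin{remark} \label{sharp}
Suppose that $\a>1/2$ and $\a(\a+1) \leq a^2$. Then
$$ a^2 g - g'' = \left( a^2 - \frac{\a(\a+1)}{(1+|t|)^2} \right) g
+ 2\a\, \delta_0 $$
is a nonnegative measure. Let $g_\e$ be a standard mollification of
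$g$, and take $h=a^2g_\e-g_\e'' \geq 0$ in \eqref{radial}. We have
$e^{-a|\cdot|} \star h = 2a g_\e$. Since $g_\e \to g$ in $H^1(\R)$,
integration by parts and \eqref{energy} show that both
$\int_{\R} hg$ and $\int_{\R} h g_\e$ tend to $K$. In the limit
$c'K^2 \leq 2aK$, that is, $c' \leq c$. So in this range the
constant of Theorem \ref{main} is the best possible.
\end{remark}

\section{The case of a general kernel}

\begin{proof}[{\bf Proof of Theorem \ref{general}}]
Put $W(r)=r^{-q/2}g(\log r)$ and $m(r)=\int_{|x|<r} f\, dx$. The
computation \eqref{energy}, now with $a=q/2$, reads
$$ \int_0^{+\infty} W'(r)^2\, r^{q+1}\, dr = K(q,\a). $$
Since $W$ vanishes at infinity,
$W(|x|) \leq \int_{|x|}^{+\infty} |W'|\, dr$. By Tonelli's theorem
and the Cauchy-Schwarz inequality,
$$ \left( \intn f(x) W(|x|)\, dx \right)^2 \leq
\left( \int_0^{+\infty} m\, |W'|\, dr \right)^2 \leq
K(q,\a) \int_0^{+\infty} \frac{m(r)^2}{r^{q+1}}\, dr. $$
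Finally, we write $m(r)^2$ as a double integral, integrate first in
$r$, and use $|x-y| \leq 2\max\{|x|,|y|\}$:
$$ \int_0^{+\infty} \frac{m(r)^2}{r^{q+1}}\, dr = \frac 1q
\intn \intn \frac{f(x)f(y)}{\max\{|x|,|y|\}^{q}}\, dx\, dy \leq
\frac{2^q}{q} \intn \intn \frac{f(x)f(y)}{|x-y|^{q}}\, dx\, dy.
\qedhere $$
\end{proof}

\end{document}
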